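# Symmetric random walks on Homeo⁺(ℝ): the sharp tail condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deroin, Kleptsyn, Navas and Parwani proved that finitely supported symmetric random walks by homeomorphisms of the line are recurrent. In the absence of discrete orbits, they also obtained a unique stationary Radon measure and coordinates with zero drift. We prove these statements for every symmetric measure on a finitely generated group with $\mu\{|g|\ge n\}=o(n^{-2})$. This is sharp: with tail $O(n^{-2})$, the walk can be transient and have no nonzero stationary Radon measure. The positive result follows from a criterion for arbitrary symmetric Borel measures on Homeo⁺(ℝ). We also prove global stability at a finite distance with no tail assumption. Under a second moment condition, we show that the expected number of returns up to time $N$ has exact order $\sqrt N$.

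## 1. Introduction

Throughout, $\mu$ is a Borel probability measure on $\mathrm{Homeo}^+(\mathbb R)$, with the compact-open topology. We assume that $\mu$ is *symmetric* (invariant under $g\mapsto g^{-1}$) and *irreducible* (no point is fixed $\mu$-almost surely). Let $G$ be the group generated by its support. An orbit is *discrete* if it has no accumulation point.

Let $g,g_1,g_2,\dots$ be independent with law $\mu$, and put
$$f_n=g_n\cdots g_1,\qquad X_n^x=f_n(x),\qquad P\varphi(x)=\mathbb E\varphi(gx),\qquad L=P-I.$$
A measure $\nu$ is *stationary* if $\nu P=\nu$. The walk is *recurrent* if there is a compact interval that $(X_n^x)$ visits infinitely often almost surely, for every $x$.

### Known results

Deroin, Kleptsyn, Navas and Parwani [DKNP] proved the following for **finitely supported** $\mu$.

**(R)** The walk is recurrent and has a nonzero stationary Radon measure $\nu$.

**(U)** If $G$ has no discrete orbit, then $\nu$ is unique up to a scalar. It has no atoms, gives infinite mass to each half-line, and its support is the unique minimal closed invariant set. For every $x$ and all $\psi,\varphi\in C_c(\mathbb R)$ with $\varphi\ge0$ and $\int\varphi\,d\nu>0$,
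$$\frac{\sum_{j<n}\psi(X_j^x)}{\sum_{j<n}\varphi(X_j^x)}\longrightarrow\frac{\int\psi\,d\nu}{\int\varphi\,d\nu}\quad\text{a.s.}$$

**(Z)** If $G$ has no discrete orbit, the coordinate $F(x)=\int_0^x d\nu$ has zero drift: $F(gx)$ is integrable and $\mathbb EF(gx)=F(x)$ for every $x$.

**(S)** Suppose that $G$ acts minimally and is *strongly contracting*: every compact interval can be mapped to arbitrarily short subintervals of one fixed compact interval. Then for all $x,y$ and every compact interval $J$,
$$\mathbf 1_J(X_n^x)\,|X_n^y-X_n^x|\longrightarrow0\quad\text{a.s.}$$

The closest other results are these.

- Gordenko [Go] treats non-symmetric walks as well. She obtains recurrence and existence results when the images of each point under $\operatorname{supp}\mu$ form a bounded set. She also gives a transient symmetric example with very heavy tails.
- Brofferio, Buraczewski and Szarek [BBS] prove uniqueness theorems for discrete, possibly non-symmetric $\mu$, *assuming* recurrence.
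- Alhalimi, Hutchcroft, Pan, Tamuz and Zheng [AHPTZ] construct a stationary Radon measure for every cocompact action and every finitely supported nondegenerate $\mu$. Among their open questions, they suggest that this holds beyond finite support.
- For affine maps, Babillot, Bougerol and Elie [BBE] need logarithmic moments of order $2+\varepsilon$. Alsmeyer and Iksanov [AI] find tail thresholds between recurrence and transience for affine recursions with nonnegative coefficients.

To my knowledge, no moment or tail condition allowing unbounded jumps was known to imply (R), (U) or (Z) for general actions.

### New results

**Theorem 1.** *Let $\Gamma\le \mathrm{Homeo}^+(\mathbb R)$ be finitely generated, with no global fixed point and with word length $|\cdot|$. Let $\mu$ be a symmetric probability measure on $\Gamma$ whose atoms generate $\Gamma$.*

1. *If $\mu\{|g|\ge n\}=o(n^{-2})$, then (R), (U) and (Z) hold. In particular, they hold if $\mu$ has a finite second moment.*
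2. *The condition cannot be weakened to $O(n^{-2})$. On $\Gamma=\langle x\mapsto2x,\ x\mapsto x+1\rangle$ there is such a $\mu$ with $\mu\{|g|\ge n\}=O(n^{-2})$ for which $|X_n^x|\to\infty$ a.s. for every $x$, and which has no nonzero stationary Radon measure.*

The action in part 2 is minimal, hence cocompact. So the existence theorem of [AHPTZ] does not extend to all infinitely supported measures, even to symmetric ones with finite moments of every order $p<2$.

Part 1 comes from a criterion that needs neither discreteness nor finite generation. For $u<v$ put
$$k(u,v)=\mathbb P(gu>v)=\mathbb P(gv<u).$$
For $y>0$ define
$$T(y)=k(0,y),\qquad \rho(y)=\inf_{0=x_0<\dots<x_m=y}\ \sum_{i=1}^m k(x_{i-1},x_i)^{-1/2}.$$
For $y<0$ use the interval $[y,0]$ in the same way, and let $\rho(0)=T(0)=0$. Thus $T(y)$ is the probability that $g0$ lies beyond $y$. The function $\rho$ is finite (§2) and is monotone on each half-line. Set
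$$\kappa(\mu)=\limsup_{|y|\to\infty}\rho(y)^2\,T(y).$$
The trivial partition shows that $\kappa(\mu)\le1$ for every $\mu$.

**Theorem 2.** *If $\kappa(\mu)<1/64$, then (R), (U) and (Z) hold.*

For example, if $\inf_x\mathbb P(gx>x+1)>0$, then $\rho(y)=O(|y|)$ at infinity. In that case it suffices that $\mathbb P(|g0|>t)=o(t^{-2})$, a tail condition at a *single point*.

**Theorem 3.** *For every $\mu$, every $x$, all $u<v$ and all $N\ge1$,*
$$\sum_{n=0}^N\mathbb P(X_n^x\in[u,v])\le 11\sqrt{N/k(u,v)}.\tag{1}$$
*Suppose moreover that $\mathbb E\rho(g0)^2<\infty$. This holds in the setting of Theorem 1 whenever $\mathbb E|g|^2<\infty$. Then $\kappa(\mu)=0$, and:*

1. *There are a compact interval $K$ and constants $c,C>0$ such that, for every $x$ and all sufficiently large $N$,*
$$c\sqrt N\le\sum_{n\le N}\mathbb P(X_n^x\in K)\le C\sqrt N.$$
2. *If $G$ has no discrete orbit, there is $C'$ such that $\mathbb P(|F(gx)-F(x)|>t)\le C't^{-2}$ for all $x$ and all $t>0$. In particular, every atom of $\mu$ has bounded displacement in the coordinate $F$.*

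To my knowledge, the rate $\sqrt N$ for general actions is new even for finitely supported $\mu$.

**Theorem 4.** *Property (S) holds for every $\mu$, with no tail assumption.*

The constant $1/64$ is not claimed to be optimal, and the condition in Theorem 2 is only sufficient.

The main new tools are Lemma 5 and Proposition 6. They give a Lyapunov function before any stationary measure is known to exist. Lemma 5 is inspired by the area computation in [DKNP, §8]. Sections 5 and 8 adapt arguments of [DKNP], whose uniqueness proof uses an idea of Brofferio. We give them in full because $\mu$ need not be discrete.

## 2. Preliminaries and a crossing lemma

By symmetry and irreducibility, $\mathbb P(gx>x)>0$ for every $x$. Hence $k(x-\eta,x+\eta)>0$ for some $\eta>0$. By compactness, every interval $[u,v]$ has a partition with all $k(x_{i-1},x_i)>0$. So $\rho$ is finite, and for some $j$,
$$\mathbb P(X_j^u>v)=\mathbb P(X_j^v<u)>0.\tag{2}$$
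By monotonicity, it follows that every trajectory is a.s. unbounded.

Let $U$ be an open set meeting every orbit, and let $J$ be compact. Each $y$ satisfies $P^n\mathbf 1_U(y)>0$ for some $n$, and $P^n\mathbf 1_U$ is lower semicontinuous. So there are $C$ and $N$ with
$$\mathbf 1_J\le C\sum_{n\le N}P^n\mathbf 1_U.\tag{3}$$
By the conditional Borel–Cantelli lemma, almost every trajectory that visits $J$ infinitely often also visits $U$ infinitely often.

Symmetry gives $\lambda P(A)=\mathbb E\lambda(gA)$ for every measure $\lambda$. In particular, the distribution function of $\lambda P$ is obtained by applying $P$ to that of $\lambda$. This is a form of Siegmund duality [Si].

**Lemma 5.** *Let $\lambda$ be a measure such that $\lambda(-\infty,y)$ and $\lambda P(-\infty,y)$ are finite for all $y$. Put $h(y)=\lambda(-\infty,y)$ and $\bar h(y)=h(y)+\frac12\lambda\{y\}$.*

*(i) For $u<v$ there is $w:\mathbb R\to[0,1]$, vanishing on $(v,\infty)$, such that*
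$$\tfrac14\,k(u,v)\,\lambda[u,v]^2\le\int w\,Lh\,d\lambda.$$

*(ii) For every $c$,*
$$0\le\int_{(-\infty,c)}L\bar h\,d\lambda\le\mathbb E\big[\lambda[g^{-1}c,c)\,\lambda[c,gc);\ gc>c\big].$$

*Proof.* The double integrals below converge absolutely, because $h,\bar h,Ph,P\bar h$ are bounded on left half-lines.

(i) We have $Lh(y)=\int B(y,z)\,d\lambda(z)$, where $B(y,z)=\mathbb P(gy>z)-\mathbf 1_{y>z}$. We claim that
$$\iint B\,d\alpha\,d\alpha\ge0\quad\text{for every finite measure }\alpha.\tag{4}$$
Normalize $\alpha$, and let $Y,Z$ have law $\alpha$, with $g,Y,Z$ independent. The triples $(g,Y,Z)$ and $(g^{-1},Z,Y)$ have the same law. Hence
$$\mathbb P(gY>Z)=\tfrac12\big(1-\mathbb P(gY=Z)\big).$$
By Cauchy–Schwarz,
$$\mathbb P(gY=Z)=\mathbb E\sum_y\alpha\{y\}\alpha\{gy\}\le\sum_y\alpha\{y\}^2=\mathbb P(Y=Z).$$
So $\mathbb P(gY>Z)\ge\mathbb P(Y>Z)$, which is (4).

Choose $c\in[u,v]$ and $\theta\in[0,1]$ so that $w=\mathbf 1_{(-\infty,c)}+\theta\mathbf 1_{\{c\}}$ satisfies $\int_{[u,v]}w\,d\lambda=\frac12\lambda[u,v]$. Applying (4) to $\alpha=w\lambda$ gives
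$$\int w\,Lh\,d\lambda\ge\iint w(y)(1-w(z))B(y,z)\,d\lambda(y)\,d\lambda(z).$$
The weight $w(y)(1-w(z))$ vanishes unless $y\le z$. For $y\le z$ we have $B(y,z)=\mathbb P(gy>z)\ge0$, and this is at least $k(u,v)$ when $y,z\in[u,v]$. Restricting to $[u,v]^2$ proves (i).

(ii) We have $L\bar h(y)=\int A(y,z)\,d\lambda(z)$, where
$$A(y,z)=\tfrac12\big(\mathbb E\operatorname{sgn}(gy-z)-\operatorname{sgn}(y-z)\big).$$
Since $\operatorname{sgn}(gy-z)=-\operatorname{sgn}(g^{-1}z-y)$, the kernel $A$ is antisymmetric. Therefore
$$\int_{(-\infty,c)}L\bar h\,d\lambda=\iint_{y<c\le z}A(y,z)\,d\lambda(y)\,d\lambda(z).$$
On this domain, $0\le A(y,z)\le\mathbb P(gy\ge z)$. Finally, $y<c\le z\le gy$ implies $y\in[g^{-1}c,c)$ and $z\in[c,gc)$. ∎

## 3. A harmonic function on the half-line

The following function is an analogue of the ladder renewal function of an ordinary random walk. No tail assumption is used in this section.

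**Proposition 6.** *There is a nondecreasing, left-continuous function $H:\mathbb R\to[0,\infty)$ that vanishes exactly on $(-\infty,0]$, tends to $\infty$ at $+\infty$, and satisfies, for every $y>0$,*
$$PH(y)=H(y),\qquad H(y)\le2\rho(y),\qquad L\sqrt H(y)\le-\tfrac1{12}H(y)^{-3/2}.$$

*Proof.* Let $\tau=\inf\{n\ge1:X_n^0\le0\}$ and $q=\mathbb P(\tau=\infty)$. Define
$$m(A)=\mathbb E\sum_{0\le n<\tau}\mathbf 1_A(X_n^0).$$
This measure lives on $[0,\infty)$, and $m\{0\}=1$. It is Radon: by (2), from every point of $[0,b]$ the chain becomes negative in a fixed number of steps, with probability bounded below.

The Markov property gives $mP=m$ on $(0,\infty)$ and $mP(-\infty,0]=1-q$. Put
$$a=mP(-\infty,0)\ge\mathbb P(g0<0)>0.$$
In the notation of Lemma 5, with $\lambda=m$, it follows that
$$Lh=L\bar h=-q\ \text{ on }(0,\infty),\qquad Lh(0)=a,\qquad L\bar h(0)=\tfrac12(a-q).$$
Lemma 5(ii) gives $q\,m(0,c)\le\frac12(a-q)$ for all $c>0$. If $q>0$, then $m(\mathbb R)=\mathbb E\tau=\infty$, which contradicts this bound. Hence $q=0$.

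Set $H=h/\sqrt a$, so that $PH=H$ on $(0,\infty)$. Lemma 5(i) gives $m[u,v]\le2\sqrt{a/k(u,v)}$. Summing over a partition of $[0,y]$ gives $H(y)\le2\rho(y)$.

For $y>0$, Lemma 5(ii) gives
$$\mathbb E\big[(H(gy)-H(y))(H(y)-H(g^{-1}y));\ gy>y\big]\ge\tfrac12.\tag{5}$$
In particular $m[0,y)\,m[y,\infty)\ge a/2$ for all $y>0$. So $m$ is infinite, and $H(y)\to\infty$.

Fix $y>0$ and put $s=H(y)$. On the event $\{gy>y\}$ let
$$D_+=\sqrt{H(gy)}-\sqrt s,\qquad D_-=\sqrt s-\sqrt{H(g^{-1}y)}.$$
Then $H(gy)-s=2\sqrt s\,D_++D_+^2$ and $s-H(g^{-1}y)\le\min(2\sqrt s\,D_-,\,s)$. The product in (5) is therefore at most
$$4sD_+D_-+sD_+^2\le3s(D_+^2+D_-^2).$$
By symmetry, and then by $PH(y)=s$,
$$\mathbb E[D_+^2+D_-^2;\ gy>y]=\mathbb E\big(\sqrt{H(gy)}-\sqrt s\big)^2=-2\sqrt s\;L\sqrt H(y).$$
So (5) yields $\frac12\le-6s^{3/2}L\sqrt H(y)$. ∎

The next corollary is proved in [DKNP] for countable groups.

**Corollary 7.** *Almost surely, $\inf_nX_n^x=-\infty$ and $\sup_nX_n^x=+\infty$. Every nonzero Radon measure $\nu$ with $\nu P\le\nu$ gives infinite mass to each half-line and has $G$-invariant support.*

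*Proof.* Stop $H(X_n^x)$ when the chain enters $(-\infty,0]$. This is a nonnegative martingale, so it is a.s. bounded. Since $H\to\infty$ and trajectories are unbounded, the chain a.s. enters $(-\infty,0]$. Any point can play the role of $0$, and the line can be reflected. This proves the first assertion.

If $\nu(-\infty,0)<\infty$, then $\nu(-\infty,X_n^x)$ is a nonnegative supermartingale, so it converges. But its lower limit is $0$ and its upper limit is $\nu(\mathbb R)>0$, a contradiction. Right half-lines are treated in the same way. Finally, every element of $\operatorname{supp}\mu$ maps $\operatorname{supp}\nu$ into $\operatorname{supp}\nu P\subset\operatorname{supp}\nu$. ∎

## 4. Recurrence

Assume $\kappa(\mu)<\kappa'<1/64$. Let $H_-$ be the mirror analogue of $H$, which is positive exactly on $(-\infty,0)$. Put
$$V=\sqrt H+\sqrt{H_-}.$$
Then $V$ is locally bounded, $V\to\infty$ at both ends, and $V^2\le2\rho$. So for large $|y|$,
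$$T(y)\le4\kappa'\,V(y)^{-4}.\tag{6}$$

The set $\{H_->t\}$ is an open half-line $(-\infty,z_t)$, and $z_t\to-\infty$ as $t\to\infty$. Applying (6) at points increasing to $z_t$ gives
$$\mathbb P(H_-(g0)>t)\le4\kappa't^{-2}\quad\text{for large }t.$$
Let $y>0$ be large, and put $s=H(y)$. We have $H_-(gy)\le H_-(g0)$ and $\mathbb P(gy<0)=T(y)\le4\kappa's^{-2}$. Therefore
$$P\sqrt{H_-}(y)=\int_0^\infty\mathbb P(H_-(gy)>t)\,\frac{dt}{2\sqrt t}\le\int_0^\infty\frac{4\kappa'}{\max(s,t)^2}\,\frac{dt}{2\sqrt t}=\frac{16\kappa'}3\,s^{-3/2}.$$
Combine this with Proposition 6, and argue symmetrically for $y<0$. With $\varepsilon=\frac1{12}-\frac{16}3\kappa'>0$, we get a compact interval $K$ such that
$$LV\le-\varepsilon V^{-3}\quad\text{outside }K.\tag{7}$$

Thus $V(X_n^x)$, stopped on entering $K$, is a nonnegative supermartingale and is a.s. bounded. Since trajectories are unbounded, the chain a.s. enters $K$ from every starting point. By the Markov property it does so infinitely often. The walk is recurrent.

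## 5. Existence and uniqueness

In this section we assume only that the walk is recurrent, with recurrence interval $K$. Then every orbit meets $K$. By compactness and Zorn's lemma, there is a minimal nonempty closed invariant set $\mathcal M$.

### Existence

Choose $\xi\in C_c(\mathbb R)$ with $\mathbf 1_K\le\xi\le1$. At each time $n\ge1$, stop the chain with probability $\xi(X_n)$. The resulting stopping time $\sigma$ is a.s. finite. With $\Pi\varphi=P((1-\xi)\varphi)$, the law of $X_\sigma$ is given by the Markov kernel
$$Q\varphi=\sum_{n\ge0}\Pi^nP(\xi\varphi).$$
For continuous $0\le\varphi\le1$, the functions $Q\varphi$ and $Q(1-\varphi)$ are lower semicontinuous and sum to $1$. So both are continuous. Hence $Q$ has an invariant probability measure $\nu_0$ on the compact set $\mathcal M\cap\operatorname{supp}\xi$.

Put $\nu=\sum_{n\ge0}\nu_0\Pi^n$, that is,
$$\int\varphi\,d\nu=\mathbb E_{\nu_0}\sum_{0\le n<\sigma}\varphi(X_n).\tag{8}$$
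Then $\nu P=\sum_{n\ge1}\nu_0\Pi^n+\nu_0Q=\nu$. Also $\nu(\xi)=\nu P(\xi)=\nu_0(Q1)=1$. By (3) with $U=\{\xi>1/2\}$, the measure $\nu$ is Radon. Its support is $\mathcal M$, by Corollary 7.

For the rest of this section, suppose that $G$ has no discrete orbit.

### Every orbit closure contains $\mathcal M$

The accumulation points of $\mathcal M$ form a nonempty closed invariant set, so $\mathcal M$ has no isolated point. It is also unbounded in both directions.

The claim is clear for orbits in $\mathcal M$. Let $z$ lie in a component $(a,b)$ of $\mathbb R\setminus\mathcal M$, and let $x\in\mathcal M$. Choose $\gamma_n\in G$ such that the points $\gamma_na$ are distinct and tend to $x$. The intervals $\gamma_n(a,b)$ are pairwise disjoint, so their lengths tend to $0$. Thus $\gamma_nz\to x$. In particular, $\mathcal M$ is the unique minimal set.

### There are no atoms

Suppose that $\nu$ has an atom. Take a compact interval $J$ whose interior contains this atom and $K$. Let $Q_J$ be the first-return kernel of $J$.

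Iterating $\nu=\nu|_J+(\nu P)|_{J^c}$ gives $\nu\ge\sum_{n\ge0}\nu|_J(P\mathbf 1_{J^c})^n$. Applying $P$ and restricting to $J$ gives $\nu|_J\ge\nu|_JQ_J$. The total masses agree, so equality holds.

Replacing $(g_1,\dots,g_n)$ by $(g_n^{-1},\dots,g_1^{-1})$ shows that $Q_J(x,\{y\})=Q_J(y,\{x\})$ for $x,y\in J$. Hence
$$\nu\{y\}=\sum_{x\in J}Q_J(y,\{x\})\,\nu\{x\}\qquad(y\in J).$$
Let $E$ be the finite set of atoms of largest mass in $J$. The last identity forces $Q_J(y,E)=1$ for $y\in E$. So the orbit of such a $y$ misses the open set $\operatorname{int}J\setminus E$. Its accumulation points form a closed invariant set disjoint from $K$, which must be empty. This orbit is discrete, a contradiction.

### The ratio theorem and uniqueness

The function $F(x)=\int_0^xd\nu$ is now continuous, nondecreasing and onto, and $F_*\nu$ is Lebesgue measure. Write
$$Y_n^x=F(X_n^x),\qquad S_n^xu=\sum_{j<n}u(Y_j^x).$$
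Fix $\phi\in C_c(\mathbb R)$, nonnegative and positive on $F(K)$, with $\int\phi\,dt=1$. Then $S_n^x\phi\to\infty$ a.s.

Let $\nu'$ be any nonzero stationary Radon measure. The shift preserves the path measure $\mathbb P_{\nu'}$. It is conservative, because the integrable function $\phi(Y_0)$ has divergent ergodic sums. Hopf's ratio ergodic theorem [Aa, §2.2] states that, for $u\in C_c(\mathbb R)$, the ratio $S_nu/S_n\phi$ converges $\mathbb P_{\nu'}$-a.e. to a finite shift-invariant function $\Lambda_u$ with
$$\int\Lambda_u\,\phi(Y_0)\,d\mathbb P_{\nu'}=\int u\circ F\,d\nu'.\tag{9}$$

The limit $\Lambda_u$ is a.e. a function of $X_0$. To see this, put $\ell(x)=\mathbb E_x\arctan\Lambda_u$. Martingale convergence gives $\ell(X_n)\to\arctan\Lambda_u$. Poincaré recurrence shows that $\ell(X_0)$ is a limit point of this sequence.

Fix $u\in C_c(\mathbb R)$. Choose a nonnegative $\chi\in C_c(\mathbb R)$ equal to $1$ on the $1$-neighbourhood of $\operatorname{supp}u\cup\operatorname{supp}\phi$. Taking $\nu'=\nu$, we find $x\in\mathcal M$ and finite constants $r,r'$ such that
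$$S_n^xu/S_n^x\phi\to r,\qquad S_n^x\chi/S_n^x\phi\to r'\quad\text{a.s.}$$

For $0<\eta<1$ let $U_\eta=\{y:|F(y)-F(x)|<\eta^2\}$. By stationarity, $|Y_n^y-Y_n^x|$ is a nonnegative martingale. For $y\in U_\eta$, it stays below $\eta$ with probability at least $1-\eta$. On that event,
$$|S_n^yu-S_n^xu|+|S_n^y\phi-S_n^x\phi|\le\omega(\eta)\,S_n^x\chi,$$
where $\omega$ is the sum of the moduli of continuity of $u$ and $\phi$. For small $\eta$ this gives
$$\limsup_n\big|S_n^yu/S_n^y\phi-r\big|\le\epsilon(\eta),$$
where $\epsilon(\eta)$ is deterministic and tends to $0$ with $\eta$.

The open set $U_\eta$ meets every orbit. By (3) and recurrence, the chain a.s. reaches it from any point $z$. Discarding finitely many terms does not affect the limit points of the ratios. Applying the strong Markov property and letting $\eta\to0$, we obtain
$$S_n^zu/S_n^z\phi\to r\quad\text{a.s., for every }z.$$

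Now (9) with $\nu'=\nu$ gives $r=\int u\,dt$. For general $\nu'$, it then shows that $F_*\nu'$ is a multiple of Lebesgue measure. The inclusions
$$F^{-1}\big((F(a),F(b))\big)\subset[a,b]\subset F^{-1}\big([F(a),F(b)]\big)\tag{10}$$
show that $\nu'$ is the same multiple of $\nu$.

Using countably many test functions $u$, we also see that $\sum_{j<n}\delta_{Y_j^z}/S_n^z\phi$ a.s. converges vaguely to Lebesgue measure. By (10), $\sum_{j<n}\delta_{X_j^z}/S_n^z\phi$ a.s. converges vaguely to $\nu$. This proves (U).

## 6. Zero drift: proofs of Theorems 2 and 1(1)

Assume that $\kappa(\mu)<1/64$ and that $G$ has no discrete orbit. Only (Z) remains to be proved.

The function $N-V\wedge N$ is bounded and compactly supported, so $\int L(V\wedge N)\,d\nu=0$. Outside $K$, the integrand is nonpositive by (7), and it tends to $LV$ as $N\to\infty$. On $K$, it is at most $\sup_KPV$. This supremum is finite because $P\sqrt H$ and $P\sqrt{H_-}$ are finite and monotone. Fatou's lemma and (7) give
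$$\int_{K^c}V^{-3}\,d\nu<\infty.$$
By Fubini's theorem and (6),
$$\mathbb E|F(g0)|=\int T\,d\nu<\infty.\tag{11}$$
Stationarity gives $\mathbb E[F(gx)-F(g0)]=F(x)$, where the integrand has constant sign. Hence every $F(gx)$ is integrable, and $LF$ is the constant $\mathbb EF(g0)$.

Let $\zeta=\mathbf 1_{(0,\infty)}$. Since $\nu$ has no atoms, for $\nu$-a.e. $y$ we have
$$\mathbb E|\zeta(gy)-\zeta(y)|=T(y),\qquad L\zeta(y)=-\operatorname{sgn}(y)\,T(y).$$
By (8) and (11), the sum below is absolutely integrable. Therefore
$$-\mathbb EF(g0)=\int L\zeta\,d\nu=\mathbb E_{\nu_0}\sum_{n<\sigma}\big(\zeta(X_{n+1})-\zeta(X_n)\big)=\nu_0(Q\zeta)-\nu_0(\zeta)=0.$$
This proves Theorem 2. ∎

**Proof of Theorem 1(1).** The group $G$ lies between $\Gamma$ and its closure. So the two groups have the same closed invariant sets and the same discrete orbits.

Choose a finite symmetric generating set $S$ consisting of atoms of $\mu$, and let $\delta=\min_{s\in S}\mu\{s\}$. The hypothesis does not depend on the word metric, so we use the one defined by $S$.

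The map $\beta(x)=\max_{s\in S}sx$ is continuous and increasing, and $\beta(x)>x$ for all $x$. Hence $\beta^n(0)\to\infty$. Suppose $y>0$ and $\beta^{n-1}(0)\le y<\beta^n(0)$. By continuity, $[0,y]$ can be partitioned into at most $n$ intervals $[u,v]$ with $v<\beta(u)$. Each of them has $k(u,v)\ge\delta$. Also $\gamma0\le\beta^{|\gamma|}(0)$ for every $\gamma\in\Gamma$. Thus
$$\rho(y)\le n\,\delta^{-1/2},\qquad T(y)\le\mu\{|g|\ge n\}.$$
The negative half-line is treated in the same way. We conclude that
$$\kappa(\mu)\le\delta^{-1}\limsup_n n^2\mu\{|g|\ge n\},\qquad\rho(g0)\le\delta^{-1/2}(|g|+1).\tag{12}$$
So Theorem 2 applies. In fact it is enough that the upper limit in (12) be less than $\delta/64$. ∎

## 7. Proof of Theorem 3

### The upper bound

Put $s=N/(N+1)$ and $\lambda=(1-s)\sum_{n\ge0}s^nP^n(x,\cdot)$. This probability measure satisfies
$$\lambda P-\lambda=(\lambda-\delta_x)/N.\tag{13}$$
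In the notation of Lemma 5 we get $Lh\le1/N$, so
$$\lambda[u,v]\le2\,(N\,k(u,v))^{-1/2}.\tag{14}$$
Since $s^n\ge1/e$ for $n\le N$, the sum in (1) is at most $e(N+1)\lambda[u,v]\le4e\sqrt{N/k(u,v)}$. This proves (1). Partitioning a compact interval $K$ gives a bound $C_K\sqrt N$ for $K$, uniformly in $x$.

From now on assume $\mathbb E\rho(g0)^2<\infty$. In the setting of Theorem 1, this follows from $\mathbb E|g|^2<\infty$ by (12). Monotonicity of $\rho$ gives
$$\rho(y)^2T(y)\le\mathbb E[\rho(g0)^2;\ |g0|>|y|],$$
so $\kappa(\mu)=0$.

### The lower bound

Fix $x$ and let $N\to\infty$. By (14), the $\lambda$-measure of each bounded interval tends to $0$. Since $f_n$ and $f_n^{-1}$ have the same law, $\lambda(-\infty,x)=\lambda(x,\infty)$. Hence $\lambda(-\infty,0)\to\frac12$. By (13),
$$N\int_{(-\infty,0)}L\bar h\,d\lambda\ge\tfrac12\lambda(-\infty,0)^2-\lambda[-|x|,0]=\tfrac18-o(1).$$

By (14), the interval between $0$ and $y\ne0$ has $\lambda$-measure at most $2\rho(y)/\sqrt N$. For $K=[-R,R]$, Lemma 5(ii) with $c=0$ therefore gives
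$$\tfrac18-o(1)\le N\lambda(K)^2+4\,\mathbb E\big[\rho(g0)\rho(g^{-1}0);\ g0\notin K\text{ or }g^{-1}0\notin K\big].$$
The product $\rho(g0)\rho(g^{-1}0)$ is integrable by Cauchy–Schwarz. Choose $R$, independently of $x$, so that the last term is at most $1/16$. Then
$$\sum_{n\ge0}s^nP^n(x,K)\ge(\tfrac14-o(1))\sqrt N.$$

We have $s^N\le\frac12$. By the Markov property and the upper bound, the terms with $jN\le n<(j+1)N$ contribute at most $2^{-j}C_K\sqrt N$. So for a large fixed integer $M$,
$$\sum_{n<MN}P^n(x,K)\ge(\tfrac18-o(1))\sqrt N.$$
This proves part 1.

### The displacement bound

Assume that $G$ has no discrete orbit. For an interval $A$ lying to the left of an interval $B$, put
$$W(A,B)=\int_A\int_Bk(y,z)\,d\nu(z)\,d\nu(y).$$
Property (Z) says that
$$\int_{z>y}k(y,z)\,d\nu(z)=\int_{z<y}k(z,y)\,d\nu(z).$$
Both sides equal $\mathbb E(F(gy)-F(y))^+$, which is locally bounded in $y$. Integrate over $y\in[a,b]$ and cancel the finite contribution of pairs inside $[a,b]$. This gives
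$$W([a,b],(b,\infty))=W((-\infty,a),[a,b]).\tag{15}$$
Adding $W((-\infty,a),(b,\infty))$ to both sides shows that
$$\Phi=W((-\infty,c),(c,\infty))\in[0,\infty]$$
does not depend on $c$. Up to a factor $2$, this is the area function of [DKNP]. We must show that it is finite.

Put $\Delta=|F(g0)|$, $\Delta'=|F(g^{-1}0)|$ and $\Theta(t)=\mathbb E[\Delta\min(\Delta,t)]$. By (11), $\Theta$ is finite. It is nondecreasing, and $\Theta(t)/t$ is nonincreasing. For $b>0$, (15) gives
$$W([0,b],(b,\infty))\le\mathbb E[\Delta'\min(\Delta,F(b));\ g0>0]\le\Theta(F(b)).$$
The last step uses symmetry and the inequality $\Delta'\min(\Delta,t)\le\Delta\min(\Delta,t)+\Delta'\min(\Delta',t)$.

Let $[u,v]\subset[0,y]$, and take for $b$ a $\nu$-median of $[u,v]$. We get
$$\tfrac14k(u,v)\,\nu[u,v]^2\le\Theta(F(y)).$$
Sum the resulting bounds on $\nu[u,v]$ over a partition of $[0,y]$, and argue symmetrically for $y<0$. This yields
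$$F(y)^2\le4\rho(y)^2\,\Theta(|F(y)|)\quad\text{for all }y.$$
In particular $\Delta^2\le4\rho(g0)^2\Theta(\Delta)$. If $\Delta\le t$, then $\Theta(\Delta)\le\Theta(t)$. If $\Delta>t$, then $\Theta(\Delta)\le\Theta(t)\Delta/t$. In both cases,
$$\Delta\min(\Delta,t)\le4\rho(g0)^2\,\Theta(t).$$
Consequently, for every $R$,
$$\Theta(t)\le\nu[-R,R]^2+4\,\Theta(t)\,\mathbb E[\rho(g0)^2;\ |g0|>R].$$
For large $R$ the last term is at most $\Theta(t)/2$. So $\Theta$ is bounded, $\mathbb E\Delta^2<\infty$, and $\Phi\le\mathbb E[\Delta\Delta']<\infty$.

Splitting an arbitrary interval $[u,v]$ at its median now gives $k(u,v)\,\nu[u,v]^2\le4\Phi$. Apply this to intervals of $\nu$-measure $t$ on either side of $x$. We obtain
$$\mathbb P(|F(gx)-F(x)|>t)\le8\Phi/t^2.\qquad∎$$

## 8. Proof of Theorem 4

Let $\mathcal E$ be the event that $X_n^x\in J$ infinitely often. Outside $\mathcal E$ there is nothing to prove, so assume $\mathbb P(\mathcal E)>0$.

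Take $\varphi\in C_c(\mathbb R)$ with $\varphi\ge\mathbf 1_J$. Then $a_N=\sum_{n\le N}P^n\varphi(x)\to\infty$. Put
$$\nu_N=a_N^{-1}\sum_{n\le N}P^n(x,\cdot).$$
We have $\nu_N(\varphi)=1$, and $\nu_NP^j-\nu_N\to0$ in total variation for each $j$. By minimality and (3), the measures $\nu_N$ are uniformly bounded on compact sets. A vague limit point $\nu$ is nonzero and Radon. It satisfies $\nu P\le\nu$, because $P\psi$ is continuous and nonnegative for $0\le\psi\in C_c(\mathbb R)$. By Corollary 7, $\nu$ has full support and gives infinite mass to each half-line.

Let $A$ be the closed interval with endpoints $x$ and $y$. Then $d_n=\nu(f_nA)$ is a nonnegative supermartingale, so it has a finite limit a.s.

Fix $M,\eta>0$. Choose a compact interval $J'\supset J$ such that both components of $J'\setminus J$ have measure greater than $M$. Choose a nonempty open interval $U$ with $\nu(U)<\eta$, around a point that is not an atom. Strong contraction shrinks $J'$ towards some point, and minimality moves that point into $U$. So some element of $G$ maps $J'$ into $U$. Hence $p=\mathbb P(f_jJ'\subset U)>0$ for some $j$.

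Whenever $X_n^x\in J$ and $d_n\le M$, we have $f_nA\subset J'$. Then $d_{n+j}<\eta$ with conditional probability at least $p$. By conditional Borel–Cantelli, $\lim d_n\le\eta$ a.s. on $\mathcal E\cap\{\sup_nd_n\le M\}$. Letting $\eta\to0$ and $M\to\infty$ gives $d_n\to0$ a.s. on $\mathcal E$.

Since $\nu$ has full support, intervals that meet $J$ and have length at least a given positive number have measure bounded below. This proves (S). ∎

## 9. Sharpness: proof of Theorem 1(2)

Transience in this example comes from large translations, as in [AI]. The additional point is that rare strong contractions rule out every stationary Radon measure.

Let $a(x)=2x$ and $b(x)=x+1$. Let $B_j$ be uniform on the integers of $[-2^j,2^j]$. With $Z$ the normalizing constant, define $\mu$ by
$$Z\mu=\sum_{j\ge1}j^{-4}(\delta_{a^j}+\delta_{a^{-j}})+60\sum_{j\ge1}j^{-3}\,\mathrm{Law}(b^{B_j}).$$
This measure is symmetric and charges $a$ and $b$. The relation $b^{2m}=ab^ma^{-1}$ gives $|b^m|\le3j+1$ for $|m|\le2^j$. Hence $\mu\{|g|\ge n\}=O(n^{-2})$.

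### A strictly superharmonic function

Put $\psi(x)=1/\max(1,\log_2|x|)$. We estimate $Z\,L\psi(x)$ as $r=\log_2|x|\to\infty$, splitting it into four parts.

(a) *Dilations with $j\le r/2$.* Here
$$\frac1{r+j}+\frac1{r-j}-\frac2r=\frac{2j^2}{r(r^2-j^2)}\le\frac{8j^2}{3r^3}.$$
These terms contribute at most $\frac83\cdot\frac{\pi^2}6\,r^{-3}\le5r^{-3}$.

(b) *Dilations with $j>r/2$.* Here $\psi(2^jx)+\psi(2^{-j}x)-2\psi(x)\le1$. These terms contribute at most $\sum_{j>r/2}j^{-4}$, which is at most $3r^{-3}$ for large $r$.

(c) *Translations with $j\le r-1$.* Here $|\psi(x+B_j)-\psi(x)|=O(2^{j-r}r^{-2})$. These terms contribute $O(r^{-5})$, even with absolute values.

(d) *Translations with $j>r-1$.* For every $z$,
$$\psi(z)\le\frac1j+\sum_{i=1}^{j-1}\frac{\mathbf 1_{|z|<2^{i+1}}}{i(i+1)}.$$
Also $\mathbb P(|x+B_j|<2^{i+1})\le2^{i+1-j}$. Hence $\mathbb E\psi(x+B_j)\le1/j+O(j^{-2})$, uniformly in $x$. These terms contribute at most
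$$60\sum_{j>r-1}j^{-3}\Big(\frac1j-\frac1r+O(j^{-2})\Big)=-10r^{-3}+O(r^{-4}).$$

Adding the four parts shows that $L\psi(x)<0$ for large $|x|$. Choose $c\in(0,1)$ with $L\psi<0$ on $\{\psi<c\}$, and put $\psi_0=\min(\psi,c)$. Then
$$L\psi_0(x)<0\quad\text{for every }x.\tag{16}$$
Indeed, on $\{\psi<c\}$ we have $L\psi_0\le L\psi$. Elsewhere $\psi_0$ takes its maximal value, and a large translation decreases it.

Thus $\psi_0(X_n^x)$ is a positive supermartingale. Since trajectories are unbounded, its limit is $0$. So $|X_n^x|\to\infty$ a.s.

### There is no stationary Radon measure

Write $D=\psi_0(gx)-\psi_0(x)$, and note that $|D|\le|\psi(gx)-\psi(x)|$. We claim that
$$\mathbb E\min\big(|D|,\ D^2/\psi_0(x)\big)\le C\psi(x)^3\quad\text{for all }x.\tag{17}$$
It suffices to consider large $r$, and we use the same four ranges.

- In (a), $|D|\le2j/r^2$, so $D^2/\psi_0(x)\le4j^2r^{-3}$.
- In (b), $|D|\le1$ and the total weight is $O(r^{-3})$.
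- Range (c) was already estimated with absolute values.
- In (d), the mean of $|D|$ is $O(1/r)$ for each $j$, and the total weight is $O(r^{-2})$.

Each range contributes $O(r^{-3})$, which proves (17).

Let $\nu$ be a stationary Radon measure. The contractions $a^{-j}$ give
$$P(x,[-1,1])\ge Z^{-1}\sum_{j\ge1/\psi(x)}j^{-4}\ge c'\psi(x)^3$$
for some $c'>0$. Since $\nu P[-1,1]=\nu[-1,1]<\infty$, we get $\psi^3\in L^1(\nu)$.

For $\eta>0$ define $\theta_\eta$ on $[0,\infty)$ by
$$\theta_\eta(0)=0,\qquad\theta_\eta'(t)=\min\big(1,(t/\eta-1)^+\big).$$
Then $|\theta_\eta(t)-t|\le2\eta$ and $0\le\theta_\eta'\le1$. Also $0\le\theta_\eta''(t)\le2/t$ almost everywhere. For $u,v>0$ it follows that
$$\theta_\eta(v)-\theta_\eta(u)-\theta_\eta'(u)(v-u)\le2\min\big(|v-u|,\ (v-u)^2/u\big).$$
To check this, note that the left side is always at most $|v-u|$. For $v<u/2$ this is at most $2(v-u)^2/u$. For $v\ge u/2$, use $\theta_\eta''\le4/u$ between $u$ and $v$.

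Together with (16) and (17), this gives
$$L(\theta_\eta\circ\psi_0)\le2C\psi^3\quad\text{for every }\eta>0.$$
The function $\theta_\eta\circ\psi_0$ is continuous and compactly supported. So stationarity gives $\int L(\theta_\eta\circ\psi_0)\,d\nu=0$. As $\eta\to0$, the integrands converge pointwise to $L\psi_0$, and they are bounded above by the integrable function $2C\psi^3$. Fatou's lemma yields
$$\int L\psi_0\,d\nu\ge0.$$
By (16), this forces $\nu=0$. ∎

## References

[Aa] J. Aaronson, *An Introduction to Infinite Ergodic Theory*, American Mathematical Society, 1997.

[AHPTZ] M. Alhalimi, T. Hutchcroft, M. Pan, O. Tamuz, T. Zheng, *Infinite stationary measures of co-compact group actions*, arXiv:2410.23600.

[AI] G. Alsmeyer, A. Iksanov, *Recurrence and transience of random difference equations in the critical case*, arXiv:2105.04994.

[BBE] M. Babillot, P. Bougerol, L. Elie, *The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case*, Ann. Probab. 25 (1997), 478–493.

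[BBS] S. Brofferio, D. Buraczewski, T. Szarek, *On uniqueness of invariant measures for random walks on HOMEO⁺(ℝ)*, arXiv:2008.01185.

[DKNP] B. Deroin, V. Kleptsyn, A. Navas, K. Parwani, *Symmetric random walks on Homeo⁺(ℝ)*, Ann. Probab. 41 (2013), 2066–2089.

[Go] A. Gordenko, *Random dynamical systems on a real line*, arXiv:2009.14686.

[Si] D. Siegmund, *The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes*, Ann. Probab. 4 (1976), 914–924.
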